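# A short proof that bounce sequences determine a polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchin, Erlandsson, Leininger and Sadanand proved that the bounce spectrum determines a simply connected polygon up to similarity, except for affinely equivalent right-angled polygons. We give a short, self-contained proof that treats rational and irrational polygons together. It needs only that the finite bounce words of one table occur in the other. A supplement applies the same argument to their Support Rigidity Theorem.

## 1. Introduction

A *polygon* $P$ is the closed region bounded by a simple closed polygonal curve. Its vertices are $v_1,\dots,v_n$ and its sides are $e_i=[v_i,v_{i+1}]$, in cyclic order. It need not be convex, and angles equal to $\pi$ are allowed. It is *right-angled* if all its angles are multiples of $\pi/2$.

The *bounce spectrum* $\mathsf B(P)\subset\{1,\dots,n\}^{\mathbb Z}$ consists of the sequences of sides hit by billiard trajectories that never meet a vertex. Let $\mathcal L(P)$ be the set of finite words occurring in these sequences. Primes denote the data of a second polygon $Q$.

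**Theorem 1.** *Let $P$ and $Q$ be $n$-gons with $\mathcal L(P)\subseteq\mathcal L(Q)$. Then an affine bijection of the plane carries $P$ onto $Q$ and each $e_i$ onto $e_i'$. Either this map is a similarity, or both polygons are right-angled.*

Polygons with equal bounce spectra have the same number of sides, since every side is hit. So Theorem 1 contains the Bounce Theorem of [DELS], which assumes $\mathsf B(P)=\mathsf B(Q)$.

**Previous results.** Bobok and Troubetzkoy [BT1, BT2] proved rigidity when one table is rational, using only a suitable single orbit or only the periodic orbits. Calderon, Coles, Davis, Lanier and Oliveira [CCDLO] recovered adjacency and angles from $\mathsf B(P)$. This settles triangles but does not give side lengths in general.

The only proof for all polygons that I know is that of [DELS]. It passes to branched covers and proves a rigidity theorem for Liouville currents, using the chains of [BL] and the flat strip theorem. It then treats infinite and finite holonomy separately, the latter by a theorem of [DLR] on quadratic differentials.

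**What is new.** Sections 2–5 prove Theorem 1 with none of this machinery, and with inclusion in place of equality. Beyond plane geometry and calculus, they use only triangulations of polygons, intersection numbers in a disc, and Haar measure on a compact group. There are three steps.

1. A trajectory in $P$ determines a direction in $Q$. By aiming trajectories at a distant point, we show that this direction is a function $F$ of the direction in $P$ alone.
2. An averaging argument shows that $F$ is induced by a linear map $A$.
3. A count of crossings shows that a multiple of $A$ carries $P$ onto a translate of $Q$.

**Credit.** A correspondence of directions is also central to [DELS], where it is constructed differently. That codes detect crossings is used in [BT1, §4] to prove a form of step 1 for orbits with finitely many directions. Step 2 is an asymptotic cycle argument in the spirit of Schwartzman [S].

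## 2. The direction map

Assume $\mathcal L(P)\subseteq\mathcal L(Q)$. Reflecting the polygons if necessary, we assume both are labelled counterclockwise. Let $d$ bound both diameters. Let $\rho_i$ be the reflection in the line of $e_i$, and let $R_i$ be its linear part.

A *state* is a pair $(x,u)\in\operatorname{int}P\times S^1$. If the ball starting from $(x,u)$ has hit the sides $a_1,\dots,a_k$ by time $t$, its position and velocity are
$$\rho_{a_k}\cdots\rho_{a_1}(x+tu)\qquad\text{and}\qquad R_{a_k}\cdots R_{a_1}u.\tag{1}$$
Undoing these isometries *unfolds* the trajectory to the line $x+tu$, which runs through a chain of copies of $P$.

Call a state *regular* if its trajectory avoids the vertices in both time directions, and *good* if it does so in at least one. Let $V$ be the countable set of images of the vertices under the group generated by the $\rho_i$. By (1), the state $(x,u)$ is regular if the line $x+\mathbb Ru$ misses $V$, so regular states are dense. The state is good unless that line contains two points of $V$. Call the countably many lines through two points of $V$ *exceptional*, and let $E$ be their union.

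The first lemma is standard.

**Lemma 2.** *There are $C>0$ and $\varepsilon_N\to0$ such that, in either table:*

*(i) a piece of trajectory of length $t$ has at most $C(1+t)$ bounces;*

*(ii) if two trajectories hit the same $N$ sides in succession, their velocities just before or just after any of these bounces differ by at most $\varepsilon_N$.*

*Proof.* (i) For small $r$, the sides meeting any set of diameter at most $r$ have a common point. So a piece of length $r$ can only alternate between the two sides at one vertex. After unfolding, consecutive bounce points subtend a fixed positive angle at that vertex, while the whole segment subtends less than $\pi$. This bounds the number of bounces in the piece.

(ii) Unfold both trajectories. The vectors from the first bounce to the last are $\lambda u$ and $\mu w$, where $u,w$ are the initial unit velocities and $\lambda,\mu\ge N/C-1$. They join the same two unfolded sides, so $|\lambda u-\mu w|\le2d$. Hence $|u-w|\le4d/\lambda$. A common bounce preserves the distance between the velocities. ∎

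Let $z$ be a regular state with bounce sequence $(a_j)$, where $a_1$ is the next side hit. By hypothesis, for every $N\ge1$ some trajectory in $Q$ hits $a_{1-N},\dots,a_N$ in succession. Call it an *$N$-partner* of $z$, and call its velocity between $a_0$ and $a_1$ its *direction*.

By Lemma 2, the directions of $N$-partners converge as $N\to\infty$, independently of all choices. Denote the limit by $\Theta(z)\in S^1$. Two properties are immediate.

- **(a)** $\Theta(x,-u)=-\Theta(x,u)$.
- **(b)** Along a trajectory, $\Theta$ is constant between bounces and is multiplied by $R_i'$ at a bounce on $e_i$.

Now let $z$ be good. For each $N$, all regular states close enough to $z$ share their next $N$ bounces, or they all share their last $N$ bounces. By Lemma 2 applied to their partners, their values of $\Theta$ differ by at most $\varepsilon_N$. Therefore **$\Theta$ extends to a continuous function on the set of good states**, and (a) still holds.

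## 3. The direction map does not depend on position

**Lemma 3.** *Let $z_1=(x_1,u_1)$ and $z_2=(x_2,u_2)$ be regular, with $\det(u_1,u_2)>0$. Suppose their trajectories first hit the same $k\ge1$ sides, and then pass through a common interior point before bouncing again. Then $\det(\Theta(z_1),\Theta(z_2))\ge0$.*

*Proof.* Let $a_q,\dots,a_r$ be the maximal block containing $a_1,\dots,a_k$ on which the two bounce sequences agree. It is finite by Lemma 2(ii), because $u_1\ne u_2$.

Take abstract copies $P_{q-1},\dots,P_r$ of $P$, and glue $P_{j-1}$ to $P_j$ along side $a_j$. The result is a closed disc $D$. Orient it by the unfolding map to the plane that is the identity on $P_0$.

The two trajectories give straight arcs across $D$ with directions $u_1,u_2$. These arcs meet exactly once, with intersection number $+1$. By maximality of the block, they start on different sides of the first copy and end on different sides of the last. So their endpoints lie on four distinct sides of $D$.

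Build $D'$ from $Q$ in the same way. Its sides have the same cyclic order as those of $D$. For large $N$, the $N$-partners of $z_1,z_2$ give straight arcs across $D'$ joining the corresponding sides. The algebraic intersection number of two arcs across an oriented disc depends only on the cyclic order of their endpoints, so it is again $+1$.

If the partners' directions had negative determinant, every intersection would count $-1$. So that determinant is nonnegative. Let $N\to\infty$. ∎

**Proposition 4.** *There is a continuous map $F:S^1\to S^1$ with $\Theta(x,u)=F(u)$ for every good state. It satisfies $F\circ R_i=R_i'\circ F$ for all $i$.*

*Proof.* Say that a path in $S^1$ *advances* if a continuous choice of its argument is nondecreasing. Fix a segment $x_s=(1-s)x+sy$, $0\le s\le1$, in $\operatorname{int}P$.

*Aim at a point.* Let $p\notin E\cup P$ satisfy $\det(p-x,p-y)>0$, and put
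$$u_s=\frac{p-x_s}{|p-x_s|},\qquad z_s=(x_s,u_s).$$
Then $\det(u_s,u_t)>0$ for $s<t$. Since $p\notin E$, every $z_s$ is good, and all but countably many are regular. We claim that the continuous path $\Theta(z_s)$ advances.

Run $z_s$ for time $|p-x_s|$. The number of bounces is bounded, so only finitely many unfolded vertices can be reached. Each lies on just one line through $p$. Hence a vertex is hit for only finitely many $s$.

For all other $s$, the ball stops in $\operatorname{int}P$, because $p$ lies on no unfolded side. Its bounce word is therefore locally constant in $s$. So on each of the finitely many remaining intervals there is a single word $a_1\cdots a_k$, and $k\ge1$ because $p\notin P$. On such an interval, all the balls stop at the same point $\rho_{a_k}\cdots\rho_{a_1}(p)$.

Lemma 3 gives $\det(\Theta(z_s),\Theta(z_t))\ge0$ when $s<t$ lie in this interval and $z_s,z_t$ are regular. By continuity the same holds for all $s<t$ in its closure. The path thus advances on each of finitely many closed intervals covering $[0,1]$. This proves the claim.

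*Send the point to infinity.* Let $u$ be parallel to no exceptional line, so that all states with velocity $\pm u$ are good. Suppose $\det(u,x-y)>0$. Let $p\to\infty$ outside $E$, with $p/|p|\to u$. Eventually
$$\det(p-x,p-y)=\det(p-x,x-y)>0.$$
By continuity and compactness, $\Theta(z_s)\to\Theta(x_s,u)$ uniformly in $s$. Hence $\Theta(\cdot,u)$ advances from $x$ to $y$.

The same conclusion for $(y,x,-u)$ says that $\Theta(\cdot,-u)=-\Theta(\cdot,u)$ advances from $y$ to $x$. So $\Theta(\cdot,u)$ is constant on the segment. Any two interior points are joined by a chain of interior segments not parallel to $u$, so $\Theta(\cdot,u)$ is constant on $\operatorname{int}P$.

Fix $o\in\operatorname{int}P\setminus E$ and put $F(u)=\Theta(o,u)$. This is defined and continuous on all of $S^1$. We have shown that $\Theta(x,u)=F(u)$ for all but countably many $u$, and continuity extends this to all good states.

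If $u$ points outward across $e_i$, some regular trajectory hits $e_i$ with velocity $u$. Then (b) gives $F(R_iu)=R_i'F(u)$. The other $u$ follow from (a) and continuity. ∎

## 4. The direction map is linear

**Proposition 5.** *There is an invertible linear map $A$ with $F(u)=Au/|Au|$ for all $u\in S^1$, and $AR_i=R_i'A$ for all $i$.*

*Proof.* Triangulate $P$ by diagonals. Let $f:P\to\mathbb R^2$ be affine on each triangle, with $f(v_i)=v_i'$. It need not be injective. It maps $e_i$ onto $e_i'$, so
$$f\circ\rho_i=\rho_i'\circ f\quad\text{on }e_i.\tag{2}$$

The set
$$K=\{(g,g')\in O(2)\times O(2):F\circ g=g'\circ F\}$$
is a compact group containing every $(R_i,R_i')$. Give $P\times K$ the product of normalized area and Haar probability measure, and define
$$M(x,g,g')=(g')^{-1}\,df_x\,g,\qquad A=\int_{P\times K}M.$$

Fix $u\in S^1$, and define a flow $\phi_t$ on $P\times K$ as follows. The point $x$ moves with velocity $gu$. When it bounces on $e_i$, the pair $(g,g')$ becomes $(R_ig,R_i'g')$.

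This flow is defined when $(x,gu)$ is regular, hence almost everywhere. It preserves the measure. Indeed, $\phi_t$ is invertible, and by (1) it is piecewise of the form
$$(x,g,g')\mapsto(\rho(x+tgu),\,Rg,\,R'g'),$$
where $\rho$ is an isometry and $(R,R')\in K$.

Follow one orbit, starting at $(x,g,g')$, with position $x_t$ and bounces $a_1,a_2,\dots$. Unfold its image under $f$ by setting
$$\gamma(t)=(\rho'_{a_k}\cdots\rho'_{a_1})^{-1}f(x_t)$$
between bounces $k$ and $k+1$. By (2), $\gamma$ is continuous. Except at isolated times, the chain rule gives
$$\dot\gamma(t)=g'\,M(\phi_t(x,g,g'))\,u.\tag{3}$$
In particular, its speed is uniformly bounded.

Let $T>d$, and let $t_1<\dots<t_k$ be the bounce times in $[0,T]$. Then $t_1\le d$, $T-t_k\le d$, and $k\ge T/d-1$.

For $N\ge k$, unfold an $N$-partner of $(x,gu)$, and let $w_N$ be its direction. For $1\le j\le k$, its $j$th bounce point lies on the same unfolded side of $Q$ as $\gamma(t_j)$. By Lemma 2(i),
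$$|\gamma(t_k)-\gamma(t_1)-\lambda_Nw_N|\le2d\quad\text{for some }\lambda_N\ge k/C-1.$$
As $N\to\infty$, we have $w_N\to F(gu)=g'F(u)$. With $\delta=1/(Cd)$, it follows that
$$\gamma(T)-\gamma(0)=\lambda\,g'F(u)+O(1)\quad\text{for some }\lambda\ge\delta T.$$
The error is bounded independently of $T$ and of the orbit.

By (3), the time average
$$\frac1T\int_0^TM(\phi_t(x,g,g'))\,u\,dt$$
therefore lies within $O(1/T)$ of the closed convex set $J=\{\lambda F(u):\lambda\ge\delta\}$. The set $J$ does not depend on $(x,g,g')$. Since the flow preserves the measure, the integral of this time average over $P\times K$ is $Au$. So $Au$ lies within $O(1/T)$ of $J$. Letting $T\to\infty$ gives $Au\in J$.

This holds for every $u$, so $A$ is invertible and $F(u)=Au/|Au|$.

Finally, $F\circ R_i=R_i'\circ F$ shows that $(R_i'A)^{-1}AR_i$ sends every nonzero vector to a positive multiple of itself. It is therefore a positive scalar. Its determinant has absolute value $1$, so it is the identity. ∎

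## 5. Proof of Theorem 1

Triangulate $Q$ by diagonals. We claim that for every edge $[v_i',v_j']$ of this triangulation,
$$A(v_j-v_i)=\kappa_{ij}(v_j'-v_i')\quad\text{for some }\kappa_{ij}\in\mathbb R.\tag{4}$$

If the edge is a side of $Q$, order its ends so that $j=i+1$. Let $I$ be the cyclic interval of labels $i,\dots,j-1$. Consider a trajectory segment in $Q$ that goes directly from a side in $I$ to a side not in $I$. It crosses the diagonal from right to left, or it leaves the side $e_i'$ towards the left. In both cases its direction $w$ satisfies $\det(v_j'-v_i',w)>0$.

Now let $u\in S^1$ satisfy $\det(v_j-v_i,u)>0$. Take a line with direction $u$ that separates $v_i$ from $v_j$ and misses $V$. Count its crossings with the boundary arc from $v_i$ to $v_j$, with signs. The line enters $P$ through this arc once more than it leaves through it. So one of its chords in $P$ starts on a side in $I$ and ends on a side not in $I$.

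The partners of that chord do the same. Thus $\det(v_j'-v_i',F(u))\ge0$, and hence
$$\det(v_j'-v_i',Au)\ge0\quad\text{whenever}\quad\det(v_j-v_i,u)>0.$$
Letting $u$ tend to each of the two directions $\pm(v_j-v_i)$ proves (4).

Sum (4) around a triangle of the triangulation. The left sides add to zero. Up to scale, the only linear relation among the edge vectors of a nondegenerate triangle is that their sum vanishes. So the three coefficients $\kappa_{ij}$ are equal.

The triangles are connected through shared edges, so all the coefficients equal one number $\kappa$. It is nonzero because $A$ is invertible. The affine bijection
$$x\mapsto v_1'+\kappa^{-1}A(x-v_1)$$
sends each $v_i$ to $v_i'$. It therefore maps each $e_i$ onto $e_i'$, and $P$ onto $Q$.

Since $AR_i=R_i'A$, the symmetric matrix $A^{\mathsf T}A$ commutes with every $R_i$. If it is scalar, our map is a similarity. Otherwise it has exactly two eigenlines, and the axis of each reflection $R_i$ is one of them. These eigenlines are perpendicular, and so are their images under $A$. Hence both $P$ and $Q$ are right-angled. ∎

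A *generalized diagonal* is a trajectory from a vertex to a vertex. Part (ii) below contains [DELS, Corollary 1].

**Corollary 6.** *For $n$-gons $P,Q$, the conclusion of Theorem 1 holds if either*

*(i) some trajectory dense in $P\times S^1$ has its bounce sequence in $\mathsf B(Q)$, or*

*(ii) the word of every generalized diagonal of $P$ is the word of a generalized diagonal of $Q$.*

*Proof.* Each word of $\mathcal L(P)$ is realized by an open set of states, which gives (i).

For (ii), take a trajectory realizing a word of $\mathcal L(P)$ and turn it slightly about its starting point. Some arbitrarily small turn makes it end at a vertex. Otherwise the forward sequence would be constant on an interval of directions, contrary to Lemma 2(ii). Now reverse time and turn about that vertex in the same way. This places the word inside the word of a generalized diagonal of $P$, hence of one of $Q$. Perturbing the latter shows that the word is in $\mathcal L(Q)$. ∎

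## 6. Supplement: support rigidity

Nothing above depends on this section. We show that the same argument gives the theorem from which [DELS] deduce the Bounce Theorem.

Let $S$ be a closed oriented surface of genus at least $2$. A *flat metric* on $S$ is a Euclidean cone metric whose cone angles all exceed $2\pi$.

**Theorem 7** ([DELS]). *Let $\varphi,\varphi'$ be unit-area flat metrics whose Liouville currents have the same support. Then there is a homeomorphism $(S,\varphi)\to(S,\varphi')$, isotopic to the identity, that is affine away from the cone points. It is an isometry if either holonomy group has order greater than $2$.*

The universal covers $X,X'$ are CAT(0) planes with a common circle at infinity. A *line* is a complete geodesic, and it is *nonsingular* if it misses the cone points. A *fan* at a cone point is the sequence $(\xi_k)_{k\in\mathbb Z}$ of endpoints of rays $r_k$ from that point which meet no other cone point, where $r_{k+1}$ is $r_k$ turned counterclockwise through $\pi$.

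We use basic CAT(0) geometry and four published facts, all earlier than [DELS].

- **(F1)** The support is the closure of the set of endpoint pairs of nonsingular lines [BL, Corollary 3.5].
- **(F2)** Certain sequences $(\xi_k)$, called chains, are defined in terms of the support alone. For each metric, discard the sequences with a consecutive pair in a certain countable set. Every remaining fan is a chain. Every remaining chain has a *centre*: a cone point lying, for every $k$, on a line from $\xi_k$ to $\xi_{k+1}$ [BL, §4.1 and Proposition 4.1].
- **(F3)** A line at positive distance from the cone points projects to a closed geodesic [HHM].
- **(F4)** A flat surface has a decomposition into Euclidean triangles whose vertices are the cone points (see [BL, §2.1]).

Call a line *generic* if it is nonsingular and no other line has the same endpoints. Distinct lines with the same endpoints bound a flat strip. By (F3), all but countably many directions at a non-cone point therefore give generic lines.

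Call cone points $\zeta\in X$ and $\zeta'\in X'$ *mates* if some fan at one has the other as a centre. By (F2), every cone point has a mate.

**Lemma 8.** *Given an oriented generic line $m\subset X$ and finitely many pairs of mates $(\zeta,\zeta')$, there is an oriented nonsingular line $m'\subset X'$ such that each $\zeta'$ lies on the same side of $m'$ as $\zeta$ does of $m$.*

*Proof.* Fix a fan for each pair. By (F1), there are nonsingular lines $m'$ with endpoints arbitrarily close to those of $m$. Turning $m'$ slightly, we may assume its endpoints belong to none of the fans. The lines of $X$ with the same endpoints as $m'$ converge to $m$, since $m$ is generic. So we may replace $m$ by a line with the same endpoints as $m'$, keeping each $\zeta$ strictly on its original side.

Consider one pair, with its fan at $\zeta$; the other case is symmetric. Let $\alpha>2\pi$ be the cone angle. Two rays from $\zeta$ making angles at least $\pi$ on both sides form a line, so they cannot both meet $m$. This applies to $r_k$ and $r_{k+1}$.

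Some two consecutive rays both miss $m$. Otherwise every second ray meets $m$, say all the $r_{2k}$. Their angles from $r_0$ are $-k(\alpha-2\pi)$ modulo $\alpha$. One of these angles lies in $[\pi,\alpha-\pi]$, an interval of length $\alpha-2\pi$. That ray and $r_0$ cannot both meet $m$, a contradiction.

Thus some $\xi_k,\xi_{k+1}$ both lie on the side of $m$ containing $\zeta$. A line joining them in $X'$ stays in the corresponding closed half-plane of $m'$, and one such line contains $\zeta'$. ∎

*Proof of Theorem 7.* We first transfer a triangulation, following the plan of [DELS, §§3.1–3.2].

*Separation.* Any two disjoint compact convex sets in $X$ are separated by a generic line. To see this, take a shortest segment between them and a non-cone point in its interior. Any line perpendicular to the segment at that point misses both sets, since a CAT(0) triangle cannot have two angles at least $\pi/2$. Nearby generic lines through the point then separate the sets.

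By Lemma 8, finitely many mates of cone points in the two sets are separated by a nonsingular line of $X'$. In particular, distinct cone points have no common mate. The same holds with $X$ and $X'$ exchanged, so $\zeta\mapsto\zeta'$ is a $\pi_1S$-equivariant bijection.

*Triangles.* Lift a decomposition as in (F4) to $X$, and let $abc$ be one of its triangles. Separate each vertex from the opposite side, and separate the triangle from every other cone point. Half-planes are convex, so $a'b'c'$ is a nondegenerate geodesic triangle containing no other cone point. It is therefore Euclidean. Let $f:X\to X'$ map each $abc$ affinely onto $a'b'c'$.

Adjacent triangles $abc$ and $abd$ have images on opposite sides of $[a',b']$. Otherwise one image would contain the third vertex of the other, or $[a',c']$ would meet $[b',d']$, or $[a',d']$ would meet $[b',c']$. Separation excludes each possibility.

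So $f$ descends to a branched covering $S\to S$. By equivariance it is homotopic to the identity. It has degree one, so it is a homeomorphism, and it is isotopic to the identity.

Any finite sequence of edge crossings made by a nonsingular line of $X$ is also made by a generic line. Apply Lemma 8 to the endpoints of those edges. The resulting nonsingular line of $X'$ makes the corresponding sequence of crossings.

*Rigidity.* Lay the triangles of $(S,\varphi)$ disjointly in the plane, preserving orientation, and call their union $P$. Obtain $Q$ from their images under $f$. Let $\rho_i$ now be the orientation-preserving isometry carrying the side $e_i$ to the side glued to it, and define $\rho_i'$ likewise. Rotate the triangles so that $R_i$ and $R_i'$ are the identity along a spanning tree of the dual graph.

A "bounce" on $e_i$ now means applying $\rho_i$. Then (1) and (2) hold, and we have just shown that $\mathcal L(P)\subseteq\mathcal L(Q)$. Sections 2–4 apply with two changes:

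- In Lemma 2(i), a short segment crosses successive corners at one vertex, in place of alternating between two sides.
- The proof of Proposition 4 first gives one map $F$ for each triangle. These maps coincide, by (b) along the spanning tree.

We obtain $A$ as in Proposition 5. The argument for (4), applied to each triangle, shows that $df$ is a scalar multiple of $A$ there. By (2) and $AR_i=R_i'A$, the scalars agree across each edge. Hence $f$ is affine across the edges, and so everywhere away from the cone points.

The map $A$ conjugates the two holonomy groups, and $A^{\mathsf T}A$ commutes with the first. If they have order greater than $2$, then $A^{\mathsf T}A$ commutes with a rotation other than $\pm\mathrm{Id}$, so it is scalar. Since the areas are equal, $f$ is then an isometry. ∎
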